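\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mg}{\mathrm{mag}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
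\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[A short derivation of a magnetoelastic plate theory]
{A short derivation of the linearized von K\'arm\'an theory\\
for incompressible magnetoelastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bresciani's theorem on the $\Gamma$-limit of thin
incompressible magnetoelastic plates. Magnetizations are pulled back to the
reference domain by the chain rule, and recovery deformations are flows of
explicit divergence-free fields. The proof covers all energy scalings
$h^\beta$ with $\beta>4$, whereas the original one requires $\beta>2p>6$.
\end{abstract}

\maketitle

\section{Introduction}

Magnetoelastic solids change shape in a magnetic field and change
magnetization under load. At large strains, their variational description
\cite{brown} involves two frames. The deformation lives on the reference body,
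and the magnetization lives on the deformed body, which is itself unknown. For
a plate, this unknown domain also collapses as the thickness vanishes. This is
the main obstacle to deriving a two-dimensional model.

Let $\Omega_h=S\times(-h/2,h/2)$ be a plate of thickness $h$. To a deformation
$w\in W^{1,p}(\Omega_h;\R^3)$, $p>3$, and a magnetization
$m\colon w(\Omega_h)\to\Sp$ one assigns the energy
\begin{equation}\label{eq:intro}
\mathcal E_h(w,m)=\frac1{h^\beta}\int_{\Omega_h}W^\inc(\nabla w,m\circ w)\dd X
+\alpha\int_{w(\Omega_h)}|\nabla m|^2\dd\xi
+\frac12\int_{\R^3}|\nabla\psi_m|^2\dd\xi .
\end{equation}
Its terms are the \emph{elastic}, \emph{exchange} and \emph{magnetostatic}
energies. The density $W^\inc$ is infinite unless $\det\nabla w=1$, and
$\psi_m$ is the potential of the stray field. Existence of minimizers for such
energies was studied in \cite{ksz}.

For purely elastic plates, Friesecke, James and M\"uller \cite{fjm} obtained
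the linearized von K\'arm\'an theory for $\beta>4$. Incompressible plates and
shells were treated in \cite{cd,lc}, and rigid magnetic films in \cite{gj}. The
limit of the coupled energy \eqref{eq:intro} was found by Bresciani \cite{b}
under the assumption $\beta>2p$. His method has since been developed for
compressible plates with $\beta>\max\{6,p\}$ \cite{bk}, for shallow shells
\cite{tu}, and for the linearization of bulk bodies \cite{akm}.

We reprove the main results of \cite{b}, namely Theorems 3.2 and 3.3 there,
together with their reformulation as $\Gamma$-convergence. The precise
statements are in Section~\ref{sec:setting}. They can be summarized as follows.

\begin{theorem*}[Main results]
Let $p>3$ and $\beta>4$. As $h\to0^+$, the functionals $h^{-1}\mathcal E_h$
converge, in the sense of $\Gamma$-convergence, to
\begin{equation}\label{eq:E}
\begin{split}
E(u,v,\lambda)={}&\frac12\int_S Q_2^\inc(\sym\nabla'u,\lambda)\dd x'
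+\frac1{24}\int_S Q_2^\inc((\nabla')^2v,\lambda)\dd x'\\
&+\alpha\int_S|\nabla'\lambda|^2\dd x'+\frac12\int_S|\lambda^3|^2\dd x',
\end{split}
\end{equation}
where $u\in W^{1,2}(S;\R^2)$, $v\in W^{2,2}(S)$ and
$\lambda\in W^{1,2}(S;\Sp)$.
\end{theorem*}

The range $\beta>4$ is the whole linearized von K\'arm\'an regime. To our
knowledge, it had not been reached for this model. Our main purpose, however,
is a simpler proof. It differs from that of \cite{b} in four places.

\emph{Magnetizations.} In \cite{b}, degree theory places a cylinder inside the
deformed body. The magnetization is restricted to this cylinder, extended to
$\R^3$, and compared with $m\circ w$ through a Lusin-type Lipschitz
approximation. We apply Rellich's theorem directly to $m\circ w$, whose
gradient is given by the chain rule. For bodies of fixed size, such a bound on
the composition appears in \cite{cddr}. For plates, the point to check is that
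interior points are not mapped onto the image of the boundary. When
$\beta>2p$, this is immediate from Morrey's inequality. A rescaling of the same
inequality handles all $\beta>4$.

\emph{Deformations.} The $L^2$ approximation by rotations of \cite{fjm} already
bounds the \emph{linear} strain. Compactness and the form of the limiting
strain then come from Korn's inequality on a fixed domain, as in the classical
theory of linearly elastic plates \cite{ciarlet}. No $L^p$ rigidity estimate is
needed.

\emph{Incompressibility.} Following \cite{cd,lc}, the lower bound in \cite{b}
uses a penalization. The upper bound corrects the determinant by a fixed-point
argument across the thickness (see also \cite{li}), and then proves injectivity
separately. We borrow instead two ideas from the linearization of
incompressible bulk elasticity \cite{js,mp}: the limiting strain is traceless,
and the flow of a divergence-free field is injective and preserves volume. For
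plates, such flows were used as inner variations in \cite{ll}. We transport the
magnetization along the flow, so it need not be smoothed or extended.

\emph{Stray field.} Its limit is read off from the Fourier symbol, a standard
device in thin-film micromagnetics (see, e.g., \cite{ks}).

Section~\ref{sec:prelim} lists the tools that we quote, and
Section~\ref{sec:setting} contains the setting and the statements. Compactness
and the lower bound are proved in Section~\ref{sec:lb}, the upper bound in
Section~\ref{sec:ub}, and $\Gamma$-convergence in Section~\ref{sec:gamma}.

\subsection*{Notation and conventions}
We write $x=(x',x_3)$, and a prime on a vector or a differential operator
refers to the first two components. The upper left $2\times2$ block of a matrix
$F$ is $F''$. Functions on $S$ are also viewed as functions of three variables
that do not depend on $x_3$. Throughout, $S\subset\R^2$ is a bounded connected
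Lipschitz domain, $0<h\le1$, and
\[
I=(-\tfrac12,\tfrac12),\quad \Omega=S\times I,\quad D_h=\diag(1,1,h),\quad
z_h(x)=D_hx,\quad \nabla_hy=(\nabla y)D_h^{-1}.
\]
We define $D_0$ and $z_0$ by putting $h=0$. The symbol $\|\cdot\|_r$ denotes
the norm of $L^r(\Omega)$, and constants $C$ do not depend on $h$. We
abbreviate $\eps=h^{\beta/2}$ and $\tau=\eps/h$. The assumption $\beta>4$ says
that
\begin{equation}\label{eq:small}
\tau^2/\eps=\tau/h=\eps/h^2\to0\qquad\text{as }h\to0^+.
\end{equation}

\section{Preliminary results}\label{sec:prelim}

Let $p>3$. Maps in $W^{1,p}(\Omega;\R^3)$ are identified with their continuous
representatives on $\overline\Omega$. The admissible deformations and their
deformed configurations are
\[
\mathcal Y=\{y\in W^{1,p}(\Omega;\R^3):\ \det\nabla y>0\text{ a.e.},\
y\text{ is injective outside a null set}\},\qquad
\Omega^y=y(\Omega)\setminus y(\partial\Omega).
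\]

\begin{proposition}[Change of variables \cite{mm}]
Every $y\in\mathcal Y$ maps null subsets of $\overline\Omega$ to null sets. For
every Borel function $f$ on $\Omega^y$ that is nonnegative or integrable,
\begin{equation}\label{eq:area}
\int_\Omega (f\circ y)\det\nabla y\dd x=\int_{\Omega^y}f\dd\xi .
\end{equation}
\end{proposition}

In particular, preimages of null sets are null, so $f\circ y$ is well defined
almost everywhere. The next known fact is needed even to define Sobolev
magnetizations. We include a proof for completeness.

\begin{lemma}[Deformed configuration]
For $y\in\mathcal Y$, the set $\Omega^y$ is open.
\end{lemma}

\begin{proof}
Let $B$ be an open ball centered at a point of $\Omega^y$ and disjoint from
$y(\partial\Omega)$. For $\varphi\in C_c^\infty(B;\R^3)$, the map
$\varphi\circ y$ has compact support in $\Omega$. By \eqref{eq:area} and the
Piola identity,
$\int_{\Omega^y}\dv\varphi=\int_\Omega\cof\nabla y:\nabla(\varphi\circ y)=0$.
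So $\chi_{\Omega^y}$ is a.e.\ constant on $B$. The constant is $1$ by
\eqref{eq:area}, because $\Omega\cap y^{-1}(B)$ is open and nonempty. Hence the
compact set $y(\overline\Omega)$ contains $B$, and $B\subset\Omega^y$.
\end{proof}

From nonlinear elasticity we use only the following form of geometric rigidity.

\begin{proposition}[Approximation by rotations {\cite[Theorem 6]{fjm}}]
\label{prop:fjm}
Let $y\in W^{1,2}(\Omega;\R^3)$ and $\kappa=\|\dist(\nabla_hy,SO(3))\|_2$.
There are a measurable map $R\colon S\to SO(3)$ and a constant
$\overline Q\in SO(3)$ such that
\[
\|\nabla_hy-R\|_2\le C\kappa,\qquad \|R-\overline Q\|_4\le C\kappa/h,
\]
where $C$ depends only on $S$.
\end{proposition}

We also recall Korn's inequality: for all $d\in W^{1,2}(\Omega;\R^3)$,
\begin{equation}\label{eq:korn}
\|d\|_{W^{1,2}(\Omega)}\le C\Big(\|\sym\nabla d\|_2
+\Big|\int_\Omega d\dd x\Big|+\Big|\int_\Omega\skw\nabla d\dd x\Big|\Big).
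\end{equation}

\section{Setting of the problem and main results}\label{sec:setting}

\subsection{Setting of the problem}
Let $\alpha>0$, and let $W\colon\R^{3\times3}\times\Sp\to[0,+\infty]$ be
continuous. We put $W^\inc(F,\nu)=W(F,\nu)$ if $\det F=1$, and
$W^\inc(F,\nu)=+\infty$ otherwise. For all $F\in\R^{3\times3}$, $\nu\in\Sp$ and
$R\in SO(3)$ we assume:
\begin{itemize}
\item[(W1)] \textbf{Frame indifference.} $W(RF,R\nu)=W(F,\nu)$.
\item[(W2)] \textbf{Normalization.} $W(\Id,\nu)=0$.
\item[(W3)] \textbf{Growth.}
$C\,W(F,\nu)\ge\max\{\dist^2(F,SO(3)),\dist^p(F,SO(3))\}$.
\item[(W4)] \textbf{Regularity.} $W(\cdot,\nu)$ is $C^2$ in a fixed
neighborhood of $SO(3)$. The form $Q_3(G,\nu)=\partial_F^2W(\Id,\nu)[G,G]$ is
continuous in $\nu$, and
$\sup_\nu|W(\Id+G,\nu)-\frac12Q_3(G,\nu)|=o(|G|^2)$ as $G\to0$.
\end{itemize}
These are the hypotheses of \cite{b}, in the form in which they are used
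there.\footnote{In the arXiv version of \cite{b}, the right-hand side of (W1)
is misprinted as $0$. The uniform bound on the Taylor remainder is printed
without the absolute value, but it is applied with it.}
By (W4), there is a function $\rho$ with $\rho(t)\to0$ as $t\to0^+$ such that,
for small $t$,
\begin{equation}\label{eq:taylor}
\big|W(\Id+G,\nu)-\tfrac12Q_3(G,\bar\nu)\big|\le\rho(t)|G|^2
\qquad\text{whenever }|G|+|\nu-\bar\nu|\le t.
\end{equation}
For skew $K$, (W1) and (W2) give $W(e^{tK},\nu)=0$. So the nonnegative form
$Q_3(\cdot,\nu)$ vanishes on skew matrices. Together with (W3), this gives
\begin{equation}\label{eq:Q3}
C^{-1}|\sym G|^2\le Q_3(\sym G,\nu)=Q_3(G,\nu)\le C|G|^2 .
\end{equation}

For a symmetric $H\in\R^{2\times2}$ and $c\in\R^2$, set
\[
L(H,c)=\begin{pmatrix}H&c\\ c^\top&-\tr H\end{pmatrix},\qquad
Q_2^\inc(H,\nu)=\min_{c\in\R^2}Q_3(L(H,c),\nu).
\]
The matrices $L(H,c)$ are exactly the symmetric traceless matrices with upper
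left block $H$, so $Q_2^\inc$ is the density of \cite{b}. By \eqref{eq:Q3}, the
minimizer $c(H,\nu)$ solves a uniformly invertible linear system. It is
therefore linear in $H$ and continuous in $\nu$, and $Q_2^\inc(\cdot,\nu)$ is a
quadratic form.

\subsection{Change of variables and rescaling}
With $y=w\circ z_h$, the admissible states form the set
$\mathcal Q=\{(y,m):y\in\mathcal Y,\ m\in W^{1,2}(\Omega^y;\Sp)\}$, and
$h^{-1}\mathcal E_h$ becomes
\[
E_h(y,m)=\frac1{\eps^2}\int_\Omega W^\inc(\nabla_hy,m\circ y)\dd x
+\frac\alpha h\int_{\Omega^y}|\nabla m|^2\dd\xi
+\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2\dd\xi .
\]
We call the three terms $E_h^\el$, $E_h^\exc$ and $E_h^\mg$. Here $\psi_m$ is
the weak solution of $\Delta\psi_m=\dv M$ in $\R^3$, where
$M=\chi_{\Omega^y}m$. That is, $\nabla\psi_m$ is the orthogonal projection of
$M$ onto the gradients in $L^2(\R^3;\R^3)$. In terms of the unitary Fourier
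transform,
\begin{equation}\label{eq:fourier}
\int_{\R^3}|\nabla\psi_m|^2\dd\xi
=\int_{\R^3}\Big|\frac{k}{|k|}\cdot\widehat M(k)\Big|^2\dd k .
\end{equation}
If $\det\nabla_hy=1$ a.e., as is the case when $E_h(y,m)$ is finite, then
\eqref{eq:area} reads
\begin{equation}\label{eq:vol}
\frac1h\int_{\Omega^y}f\dd\xi=\int_\Omega f\circ y\dd x .
\end{equation}
A rigid motion $T(\xi)=Q^\top\xi-c$, with $Q\in SO(3)$ and $c\in\R^3$, acts on
states by $(y,m)\mapsto(T\circ y,\,Q^\top m\circ T^{-1})$. By (W1) and
\eqref{eq:fourier}, this action leaves $E_h$ unchanged.

\subsection{Main results}
The averaged displacements and the rescaled magnetization are
\[
\mathcal U_h(y)=\frac1\eps\int_I(y'-x')\dd x_3,\qquad
\mathcal V_h(y)=\frac1\tau\int_Iy^3\dd x_3,\qquad
\mathcal M_h(y,m)=(\chi_{\Omega^y}m)\circ z_h .
\]
Let $\mathcal A=W^{1,2}(S;\R^2)\times W^{2,2}(S)\times W^{1,2}(S;\Sp)$. We say
that the states $(y_h,m_h)$ \emph{converge to} $(u,v,\lambda)\in\mathcal A$ if
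\begin{equation}\label{eq:conv}
\begin{gathered}
\mathcal U_h(y_h)\wk u\ \text{ in }W^{1,2}(S;\R^2),\qquad
\mathcal V_h(y_h)\to v\ \text{ in }W^{1,2}(S),\\
m_h\circ y_h\to\lambda\ \text{ in }L^r(\Omega;\R^3)
\text{ for all }1\le r<\infty,\\
y_h\to z_0\ \text{ in }W^{1,p}(\Omega;\R^3),\qquad
\mathcal M_h(y_h,m_h)\to\chi_\Omega\lambda\ \text{ in }L^2(\R^3;\R^3).
\end{gathered}
\end{equation}
From now on we assume $p>3$, $\beta>4$ and (W1)--(W4). The functional $E$ is
defined on $\mathcal A$ by \eqref{eq:E}.

\begin{theorem}[Compactness and lower bound]\label{thm:lb}
Let $(y_h,m_h)\in\mathcal Q$ satisfy $E_h(y_h,m_h)\le C$. There are rigid
motions $T_h(\xi)=Q_h^\top\xi-c_h$ such that, along a subsequence, the states
$(T_h\circ y_h,\,Q_h^\top m_h\circ T_h^{-1})$ converge to some
$(u,v,\lambda)\in\mathcal A$, and
\[
E(u,v,\lambda)\le\liminf_{h\to0^+}E_h(y_h,m_h).
\]
\end{theorem}

\begin{theorem}[Optimality of the lower bound]\label{thm:ub}
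For every $(u,v,\lambda)\in\mathcal A$ there are states
$(y_h,m_h)\in\mathcal Q$ converging to $(u,v,\lambda)$ such that
$\mathcal U_h(y_h)\to u$ strongly in $W^{1,2}(S;\R^2)$ and
\[
E(u,v,\lambda)=\lim_{h\to0^+}E_h(y_h,m_h).
\]
\end{theorem}

\subsection{$\Gamma$-convergence}
Let $\mathcal X=W^{1,p}(\Omega;\R^3)\times W^{1,2}(S;\R^2)\times
W^{1,2}(S)\times L^2(\R^3;\R^3)$. Define $\mathcal I_h$ and $\mathcal I$ on
$\mathcal X$ by
\[
\mathcal I_h\big(y,\mathcal U_h(y),\mathcal V_h(y),\mathcal M_h(y,m)\big)
=E_h(y,m),\qquad
\mathcal I(z_0,u,v,\chi_\Omega\lambda)=E(u,v,\lambda)
\]
for $(y,m)\in\mathcal Q$ and $(u,v,\lambda)\in\mathcal A$, and by $+\infty$ at
all other points.

\begin{corollary}[$\Gamma$-convergence]\label{cor:gamma}
The functionals $\mathcal I_h$ sequentially $\Gamma$-converge to $\mathcal I$
for both the strong and the weak topology of $\mathcal X$.
\end{corollary}

\section{Compactness and lower bound}\label{sec:lb}

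Given states $(y_h,m_h)$, we write
\[
F_h=\nabla_hy_h,\qquad \nu_h=m_h\circ y_h,\qquad d_h=\eps^{-1}D_h(y_h-z_h).
\]
The scaled displacement $d_h$ satisfies
\begin{equation}\label{eq:d}
\nabla d_h=\eps^{-1}D_h(F_h-\Id)D_h,\qquad
\big(\mathcal U_h(y_h),\mathcal V_h(y_h)\big)=\int_Id_h\dd x_3 .
\end{equation}
We call a sequence of states \emph{normalized} if $E_h(y_h,m_h)\le C$ and there
are measurable maps $R_h\colon S\to SO(3)$ such that
\begin{gather}
\|F_h-R_h\|_2\le C\eps,\qquad\|R_h-\Id\|_4\le C\tau,\label{eq:N1}\\
\Big|\int_\Omega d_h\dd x\Big|+\Big|\int_\Omega\skw\nabla d_h\dd x\Big|\le C.
\label{eq:N2}
\end{gather}

\subsection{Compactness}

\begin{lemma}[Normalization]\label{lem:norm}
A sequence with $E_h(y_h,m_h)\le C$ is normalized after suitable rigid motions.
\end{lemma}

\begin{proof}
By (W3), Proposition~\ref{prop:fjm} applies with $\kappa\le C\eps$ and gives
$R_h$ and $\overline Q_h$. Let $Q_h$ minimize $\|F_h-Q\|_2$ over $Q\in SO(3)$.
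Then $\|F_h-Q_h\|_2\le\|F_h-\overline Q_h\|_2\le C\tau$, so
$|Q_h-\overline Q_h|\le C\tau$. Replace $y_h$ by $Q_h^\top y_h-c_h$ and $R_h$
by $Q_h^\top R_h$, choosing $c_h$ so that $\int_\Omega d_h=0$. Now
\eqref{eq:N1} holds, and the minimizing rotation is $\Id$. Differentiating
$\|F_h-e^{tK}\|_2^2$ at $t=0$, for skew $K$, gives $\int_\Omega\skw F_h=0$. By
\eqref{eq:d}, $\int_\Omega\skw\nabla d_h=0$.
\end{proof}

\begin{proposition}[Compactness of deformations]\label{prop:def}
Consider a normalized sequence and put $G_h=\eps^{-1}(R_h^\top F_h-\Id)$. Then
$z_h^{-1}\circ y_h\to\id$ in $L^2(\Omega)$. Along a subsequence, there are
$u\in W^{1,2}(S;\R^2)$, $v\in W^{2,2}(S)$ and $G$ such that
$\mathcal U_h(y_h)\wk u$ and $\mathcal V_h(y_h)\to v$ in $W^{1,2}(S)$,
$G_h\wk G$ in $L^2(\Omega)$, and
\begin{equation}\label{eq:strain}
\sym G''=\sym\nabla'u-x_3(\nabla')^2v .
\end{equation}
\end{proposition}

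\begin{proof}
By \eqref{eq:N1}, we may assume $G_h\wk G$ in $L^2$. Since $R_h$ is bounded and
tends to $\Id$ in measure, also $R_hG_h\wk G$. Every rotation satisfies
$2\sym(R-\Id)=-(R-\Id)^\top(R-\Id)$. Hence
$\|\sym(R_h-\Id)\|_2\le C\tau^2=o(\eps)$, and
\[
A_h:=\eps^{-1}\sym(F_h-\Id)=\sym(R_hG_h)+\eps^{-1}\sym(R_h-\Id)\wk\sym G
\quad\text{in }L^2(\Omega).
\]
By \eqref{eq:d}, $\sym\nabla d_h=D_hA_hD_h$. So \eqref{eq:korn} and
\eqref{eq:N2} bound $d_h$ in $W^{1,2}(\Omega)$. In particular,
$z_h^{-1}\circ y_h-\id=\eps D_h^{-2}d_h\to0$ in $L^2$ by \eqref{eq:small}.

Along a subsequence, $d_h\wk d$ in $W^{1,2}(\Omega)$, with
$\sym\nabla d=D_0(\sym G)D_0$. The third column of this identity says that
$\partial_3d^3=0$ and $\partial_3d'=-\nabla'd^3$. Therefore
\[
d=\big(u(x')-x_3\nabla'v(x'),\,v(x')\big),
\]
where $v$, $u=\int_Id'\dd x_3$ and $\nabla'v=-12\int_Ix_3d'\dd x_3$ all belong
to $W^{1,2}(S)$. The upper left block of the same identity is
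\eqref{eq:strain}. By \eqref{eq:d}, $\mathcal U_h(y_h)\wk u$ and
$\mathcal V_h(y_h)\wk v$ in $W^{1,2}(S)$. Finally, for $i=1,2$,
\[
\partial_i\mathcal V_h(y_h)
=\int_I\big(2h(A_h)_{i3}-\partial_3d_h^i\big)\dd x_3
=2h\int_I(A_h)_{i3}\dd x_3+d_h^i(\cdot,-\tfrac12)-d_h^i(\cdot,\tfrac12).
\]
The right-hand side converges strongly in $L^2(S)$, because the trace operator
$W^{1,2}(\Omega)\to L^2(\partial\Omega)$ is compact.
\end{proof}

The following lemma is all we need to know about the geometry of the deformed
plate.

\begin{lemma}[Interior points stay interior]\label{lem:sep}
For a normalized sequence, $y_h\to z_0$ in $W^{1,p}(\Omega)$. Moreover, for
every compact $K\subset\Omega$, we have $y_h(K)\subset\Omega^{y_h}$ for all
small $h$.
\end{lemma}

\begin{proof}
Since $SO(3)$ is bounded,
$|F-\Id|^p\le C\big(|F-\Id|^2+\dist^p(F,SO(3))\big)$ for all $F$. By
\eqref{eq:N1} and (W3),
\begin{equation}\label{eq:Lp}
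\int_\Omega|F_h-\Id|^p\dd x\le C\tau^2=Ch^{\beta-2}.
\end{equation}
The map $\phi_h=y_h-z_h$ has gradient $(F_h-\Id)D_h$, and its mean tends to
zero by \eqref{eq:N2}. This gives the first claim.

Let $\delta=\dist(K,\partial\Omega)$, and suppose that $y_h(x)=y_h(\bar x)$
with $x\in K$ and $\bar x\in\partial\Omega$. Put $r=|z_h(x)-z_h(\bar x)|$. By
Morrey's inequality and \eqref{eq:Lp},
\begin{equation}\label{eq:morrey}
\delta h\le r=|\phi_h(x)-\phi_h(\bar x)|\le Ch^{(\beta-2)/p}.
\end{equation}
If $\beta>p+2$, and in particular if $\beta>2p$, this is impossible for small
$h$.

For general $\beta>4$, put $s=r+h$. The disc with center $x'$ and radius $s$
contains $\bar x'$. By \eqref{eq:morrey}, it lies in $S$ when $h$ is small.
Apply Morrey's inequality to $\zeta\mapsto\phi_h(x'+s\zeta',\zeta_3)$ on the
fixed cylinder $\{|\zeta'|<1\}\times I$. The gradient of this map is
$(F_h-\Id)\diag(s,s,h)$, evaluated at $(x'+s\zeta',\zeta_3)$. Since
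$h\le s\le(1+\delta^{-1})r$, estimate \eqref{eq:Lp} gives
\[
r\le Cs\,(\tau^2/s^2)^{1/p}\le C(1+\delta^{-1})(\tau/h)^{2/p}\,r .
\]
By \eqref{eq:small}, this is again impossible for small $h$.
\end{proof}

\begin{proposition}[Compactness of magnetizations]\label{prop:mag}
For a normalized sequence, there is $\lambda\in W^{1,2}(S;\Sp)$ such that,
along a subsequence, $\nu_h\to\lambda$ in $L^r(\Omega)$ for all $r<\infty$, and
\begin{equation}\label{eq:exc}
\alpha\int_S|\nabla'\lambda|^2\dd x'\le\liminf_{h\to0^+}E_h^\exc(y_h,m_h).
\end{equation}
\end{proposition}

\begin{proof}
Let $P_h=(\nabla m_h)\circ y_h$. By \eqref{eq:vol},
$\alpha\|P_h\|_2^2=E_h^\exc(y_h,m_h)\le C$, so we may assume $P_h\wk P$ in
$L^2(\Omega)$.

Fix a ball $B\Subset\Omega$. For small $h$, Lemma~\ref{lem:sep} shows that
$y_h(\overline B)$ is a compact subset of the open set $\Omega^{y_h}$. For such
an $h$, choose smooth maps $m^j$ converging to $m_h$ in $W^{1,2}$ on a
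neighborhood of $y_h(\overline B)$. By \eqref{eq:vol},
$m^j\circ y_h\to\nu_h$ and $(\nabla m^j)\circ y_h\to P_h$ in $L^2(B)$ as
$j\to\infty$. Passing to the limit in the chain rule for $m^j\circ y_h$, we get
\[
\nabla\nu_h=P_h\nabla y_h\qquad\text{in }B.
\]
Since $\nabla y_h\to D_0$ in $L^2$, the right-hand side is bounded in $L^1(B)$
and tends to $PD_0$ in the sense of distributions.

Cover $\Omega$ by countably many such balls. By Rellich's theorem, a diagonal
subsequence of $(\nu_h)$ converges a.e.\ to a map $\lambda$ with
$\nabla\lambda=PD_0$. As $|\nu_h|=1$, the convergence holds in every
$L^r(\Omega)$, $r<\infty$, and $|\lambda|=1$. The identity
$\nabla\lambda=PD_0$ gives $\partial_3\lambda=0$ and
$\|\nabla'\lambda\|_2\le\|P\|_2\le\liminf\|P_h\|_2$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}[Lower bound for the elastic energy]\label{prop:el}
Along a subsequence for which the conclusions of Propositions~\ref{prop:def}
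and~\ref{prop:mag} hold,
\[
\liminf_{h\to0^+}E_h^\el(y_h,m_h)\ge
\frac12\int_SQ_2^\inc(\sym\nabla'u,\lambda)\dd x'
+\frac1{24}\int_SQ_2^\inc((\nabla')^2v,\lambda)\dd x'.
\]
\end{proposition}

\begin{proof}
We use the truncation argument of \cite{fjm}. The functions
$\theta_h=\eps|G_h|+|R_h^\top\nu_h-\lambda|$ tend to zero in $L^2(\Omega)$.
Choose $t_h\to0^+$ such that the measure of $\{\theta_h>t_h\}$ tends to zero.
Then $H_h=\chi_{\{\theta_h\le t_h\}}G_h\wk G$ in $L^2(\Omega)$.

We have $\det(\Id+\eps H_h)=1$ and $\eps|H_h|\le t_h$. Expanding the
determinant gives $|\tr H_h|\le Ct_h|H_h|$, and hence $\tr G=0$. Thus
$Q_3(G,\lambda)\ge Q_2^\inc(\sym G'',\lambda)$ by \eqref{eq:Q3}.

By (W1), $W(F_h,\nu_h)=W(\Id+\eps G_h,R_h^\top\nu_h)$. Since $W\ge0$,
\eqref{eq:taylor} yields
\[
E_h^\el(y_h,m_h)\ge\frac12\int_\Omega Q_3(H_h,\lambda)\dd x
-\rho(t_h)\|H_h\|_2^2 .
\]
The last term tends to zero, and $Q_3(\cdot,\lambda)$ is convex. So the lower
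limit is at least $\frac12\int_\Omega Q_2^\inc(\sym G'',\lambda)\dd x$. It
remains to insert \eqref{eq:strain} and to use $\int_Ix_3\dd x_3=0$ and
$\int_Ix_3^2\dd x_3=1/12$.
\end{proof}

The next statement serves for both the lower and the upper bound.

\begin{proposition}[Convergence of the magnetostatic energy]\label{prop:stray}
Let $(y_h,m_h)\in\mathcal Q$ satisfy $\det\nabla_hy_h=1$ a.e. Suppose that
$z_h^{-1}\circ y_h\to\id$ and $\nu_h\to\lambda$ in $L^2(\Omega)$, where
$\lambda\colon S\to\Sp$. Then
$\mu_h=\mathcal M_h(y_h,m_h)\to\chi_\Omega\lambda$ in $L^2(\R^3)$, and
$E_h^\mg(y_h,m_h)\to\frac12\int_S|\lambda^3|^2\dd x'$.
\end{proposition}

\begin{proof}
For $\varphi\in C_c^\infty(\R^3;\R^3)$, \eqref{eq:vol} gives
\[
\int_{\R^3}\mu_h\cdot\varphi\dd x
=\int_\Omega\nu_h\cdot(\varphi\circ z_h^{-1}\circ y_h)\dd x
\to\int_\Omega\lambda\cdot\varphi\dd x,
\qquad
\int_{\R^3}|\mu_h|^2\dd x=|\Omega|=\int_\Omega|\lambda|^2\dd x .
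\]
So $\mu_h\to\chi_\Omega\lambda$ weakly and with equal norms, hence strongly.
The Fourier transform of $\chi_{\Omega^{y_h}}m_h$ is $h\widehat\mu_h(D_hk)$.
Changing variables in \eqref{eq:fourier}, we obtain
\[
E_h^\mg(y_h,m_h)=\frac12\int_{\R^3}|n_h\cdot\widehat\mu_h|^2\dd k,\qquad
n_h(k)=\frac{(hk',k_3)}{|(hk',k_3)|}.
\]
The unit vectors $n_h(k)$ tend to $\operatorname{sgn}(k_3)e_3$ for a.e.\ $k$.
The claim follows from Plancherel's theorem and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Normalize the states by Lemma~\ref{lem:norm}, which does not change their
energies. Pass to a subsequence along which $E_h(y_h,m_h)$ tends to its lower
limit. Lemma~\ref{lem:sep} and Propositions~\ref{prop:def}, \ref{prop:mag}
and~\ref{prop:stray} give \eqref{eq:conv} along a further subsequence. The
inequality follows by adding \eqref{eq:exc} and the conclusions of
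Propositions~\ref{prop:el} and~\ref{prop:stray}.
\end{proof}

\section{Optimality of the lower bound}\label{sec:ub}

We first treat smooth displacements. The limiting magnetization is arbitrary.

\begin{proposition}[Recovery sequence]\label{prop:rec}
Let $u,a,b\in C_c^\infty(\R^2;\R^2)$, $v\in C_c^\infty(\R^2)$ and
$\lambda\in W^{1,2}(S;\Sp)$. Put
\begin{equation}\label{eq:AB}
A=L(\sym\nabla'u,a),\qquad B=L(-(\nabla')^2v,b).
\end{equation}
For small $h$ there are states $(y_h,m_h)\in\mathcal Q$ with
$m_h\circ y_h=\lambda$ that satisfy \eqref{eq:conv}, with all convergences
strong, and
\begin{equation}\label{eq:rec}
\lim_{h\to0^+}E_h(y_h,m_h)=\int_S\Big(\frac12Q_3(A,\lambda)
+\frac1{24}Q_3(B,\lambda)+\alpha|\nabla'\lambda|^2
+\frac12|\lambda^3|^2\Big)\dd x'.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the states.} With $u,v,a,b$ evaluated at $X'$, define on $\R^3$
\[
U(X)=\begin{pmatrix}u+2X_3a\\ -X_3\dv'u-X_3^2\dv'a\end{pmatrix},\qquad
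Z(X)=\begin{pmatrix}-X_3\nabla'v+X_3^2b\\
v+\frac12X_3^2\Delta'v-\frac13X_3^3\dv'b\end{pmatrix}.
\]
Both fields are divergence-free. Locally uniformly,
$\sym\nabla U=A+O(X_3)$ and $\sym\nabla Z=X_3B+O(X_3^2)$. Hence $V_h=hU+Z$ is
divergence-free, and
\begin{equation}\label{eq:symV}
(\sym\nabla V_h)\circ z_h=h(A+x_3B)+O(h^2)\qquad\text{uniformly on }\Omega .
\end{equation}

Fix an open ball containing $\overline\Omega$. The fields $V_h$ are bounded in
$C^2$ on bounded sets, so their flows exist on this ball for a time independent
of $h$. Let $w_h$ be the flow of $V_h$ at time $\tau$. It is a smooth
diffeomorphism of the ball onto its image, and $\det\nabla w_h=1$ by
Liouville's formula. The second time derivative of the flow is the composition
of $(\nabla V_h)V_h$ with the flow, which is bounded in $C^1$. So Taylor's
formula in time gives
\begin{equation}\label{eq:flow}
w_h=\id+\tau V_h+O(\tau^2)\qquad\text{in }C^1(\overline\Omega).
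\end{equation}
Define $y_h=w_h\circ z_h$ on $\Omega$, and $m_h=\lambda\circ w_h^{-1}$ on
$\Omega^{y_h}=w_h(\Omega_h)$. Then $(y_h,m_h)\in\mathcal Q$,
$m_h\circ y_h=\lambda$, and $F_h=(\nabla w_h)\circ z_h$ has determinant one.

\textbf{Step 2: convergence of the states.} By \eqref{eq:flow}, $y_h\to z_0$ in
$C^1(\overline\Omega)$. Integrating \eqref{eq:flow} across the thickness, we
find
\[
\mathcal U_h(y_h)=u+O(h+\tau^2/\eps),\qquad \mathcal V_h(y_h)=v+O(h+\tau)
\qquad\text{in }C^1(\overline S).
\]
Moreover, $z_h^{-1}\circ y_h-\id=O(\tau/h)$ uniformly. All these errors vanish
by \eqref{eq:small}. Proposition~\ref{prop:stray} now gives the convergence of
$\mathcal M_h(y_h,m_h)$ and of $E_h^\mg(y_h,m_h)$.

\textbf{Step 3: exchange and elastic energies.} Since $F_h\to\Id$ uniformly,
\eqref{eq:vol} gives
\[
E_h^\exc(y_h,m_h)=\alpha\int_\Omega|(\nabla\lambda)F_h^{-1}|^2\dd x
\to\alpha\int_S|\nabla'\lambda|^2\dd x'.
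\]
The rotations $R_h=\exp\big(\tau(\skw\nabla V_h)\circ z_h\big)$ tend to $\Id$
uniformly. By \eqref{eq:flow}, \eqref{eq:symV} and \eqref{eq:small},
\[
R_h^\top F_h=\Id+\tau(\sym\nabla V_h)\circ z_h+O(\tau^2)
=\Id+\eps(A+x_3B)+o(\eps)
\]
uniformly on $\Omega$. Therefore (W1) and \eqref{eq:taylor} yield
\[
E_h^\el(y_h,m_h)
=\frac1{\eps^2}\int_\Omega W(R_h^\top F_h,R_h^\top\lambda)\dd x
\to\frac12\int_\Omega Q_3(A+x_3B,\lambda)\dd x .
\]
Integration in $x_3$ gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $a=c(\sym\nabla'u,\lambda)$ and $b=c(-(\nabla')^2v,\lambda)$ be the optimal
vectors in the definition of $Q_2^\inc$. They belong to $L^2(S;\R^2)$. With
$A$ and $B$ as in \eqref{eq:AB}, the right-hand side of \eqref{eq:rec} equals
$E(u,v,\lambda)$. For fixed $\lambda$, this right-hand side is continuous in
$(u,v,a,b)\in W^{1,2}\times W^{2,2}\times L^2\times L^2$ by \eqref{eq:Q3}.

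Approximate $(u,v,a,b)$ in this space by restrictions to $S$ of smooth
compactly supported quadruples, indexed by $n$. Apply
Proposition~\ref{prop:rec} to each of them. Choose $h_n\downarrow0$ such that,
for $h\le h_n$, the $n$-th family is defined and all its errors in
\eqref{eq:conv} and \eqref{eq:rec} are smaller than $1/n$. Using the $n$-th
family for $h_{n+1}<h\le h_n$ proves the theorem.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:gamma}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
It suffices to prove the liminf inequality for weak convergence and to find
strongly convergent recovery sequences.

Let $(y_h,u_h,v_h,\mu_h)$ converge weakly in $\mathcal X$. We may assume that
the values of $\mathcal I_h$ converge to a finite limit, so that the sequence
comes from states $(y_h,m_h)$ with bounded energy. We claim that these states
are normalized as they stand. Let $R_h$ and $\overline Q_h$ be given by
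Proposition~\ref{prop:fjm}. For $i=1,2$,
\[
\int_\Omega(F_h-\Id)e_i\dd x
=\int_S(\eps\,\partial_iu_h,\ \tau\,\partial_iv_h)\dd x'=O(\tau).
\]
Since $\|F_h-\overline Q_h\|_2\le C\tau$, we get
$\overline Q_he_i=e_i+O(\tau)$ for $i=1,2$. Taking the cross product gives the
same for $i=3$, and \eqref{eq:N1} follows. By \eqref{eq:d}, the integrals
$\int_\Omega d_h=\int_S(u_h,v_h)$ and
$\int_\Omega(\nabla d_h)''=\int_S\nabla'u_h$ are bounded. The other entries of
$\nabla d_h$ are at most $\tau^{-1}|F_h-\Id|$ in modulus. This proves
\eqref{eq:N2} and the claim.

The proof of Theorem~\ref{thm:lb} therefore applies with $T_h=\id$. It shows
that the weak limit has the form $(z_0,u,v,\chi_\Omega\lambda)$ with
$(u,v,\lambda)\in\mathcal A$, and that the liminf inequality holds.

Where $\mathcal I$ is finite, Theorem~\ref{thm:ub} provides a strongly
convergent recovery sequence. Elsewhere the constant sequence is one, by the
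liminf inequality.
\end{proof}

\end{document}
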